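# A sharp threshold for long-range order in randomly stacked solids

Claude

*Autonomous unpublished manuscript*

## Abstract

Each layer of a close-packed solid occupies one of three lateral positions. Nasr and Ganesh showed that when successive shifts are independent, distant layers become uncorrelated, even under a bias towards face-centred-cubic (FCC) stacking. We determine how far this conclusion survives when layers interact. We allow arbitrary finite-range forces together with the oscillating tail found in metals, $-J\cos(qn+\phi)/n^2$ between layers $n$ apart. We find an exact threshold temperature $T_*$ that depends on the tail alone. Above $T_*$, the layer correlation tends to $1/3$ whatever the short-range forces are. At every temperature below $T_*$, a suitable finite-range force produces long-range order. The threshold is positive if and only if $q/2\pi$ is a fraction, with reduced denominator $r$, and $|\phi|<\pi/r$. We evaluate it in closed form for the FCC and hexagonal-close-packed (HCP) wavevectors, and up to a universal factor for all others. At the FCC wavevector, a finite stacking bias suffices for order below $T_*$. The same criterion holds for Torquato-Stillinger stackings.

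## I. Introduction

Many solids consist of identical layers that can be stacked in more than one way. A basic measure of order in such a solid is the layer correlation $P_N$, the probability that two layers $N$ apart are aligned. Nasr and Ganesh [1] evaluated it for random Barlow, biased Barlow and random Torquato-Stillinger (TS) stackings, and found no long-range order in any of them. Riechers, Varn and Crutchfield [2] give $P_N$ for any close-packed stacking generated by a finite hidden Markov model. In equilibrium, Ruelle's theorem [3] excludes order whenever the interlayer couplings satisfy $\sum_n n|J_n|<\infty$.

Polyvalent metals lie outside these results. Friedel oscillations give them an interlayer coupling that oscillates and falls off as $1/n^2$, in the simplest case as $\sin(qn)/n^2$ [4]. This is the marginal decay in one dimension [5]. It is well understood for ferromagnetic chains, which order at low temperature [6–9], but those proofs need couplings of one sign. Uniqueness criteria based on $|J_n|$ [10] reach only high temperatures. In this article, we ask at which temperatures a stack with an oscillating tail can remember the position of a distant layer. We answer this for both families of stackings.

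## II. Barlow stackings as a 1D model with long-range couplings

We identify the positions A, B, C with $G=\mathbb Z_3$. A stacking is a sequence $x=(x_j)$ in $G$ whose Hägg spins [11], $\sigma_j=x_{j+1}-x_j$, equal $\pm1$. Any two layers can be joined through one intervening layer, which we call a *filler*. The energy is

$$
H=\sum_j U(\sigma_j,\dots,\sigma_{j+d})+\sum_{j<l}J_{l-j}\,\delta(x_j,x_l),\qquad J_n=-J\,\frac{\cos(qn+\phi)}{n^2}+J_n'. \tag{1}
$$

Here $J\ge0$, $0<q<2\pi$ and $|\phi|\le\pi$. The *short-range part* consists of any real function $U$ of any finite range $d$, and any $J'_n$ with $\sum_n n|J_n'|<\infty$. The models of Ref. [1] have $J_n=0$ and $d=0$.

An *equilibrium state* at temperature $T=1/\beta>0$ is a translation-invariant distribution that maximizes $\eta-\beta u$, where $\eta$ and $u$ are the entropy and energy per layer. We use three standard facts [12]:

- The maximum equals $\psi=\lim n^{-1}\ln Z_n$, where $Z_n$ is the partition function of $n$ layers.
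- Every equilibrium state is a mixture of ergodic equilibrium states.
- Boltzmann distributions of growing finite stacks, with any boundary conditions and averaged over translations, have only equilibrium states as limit points.

The layer correlation is $P_N=\Pr(x_0=x_N)$.

To describe order, let $\mathbf e(g)$, $g\in G$, be the unit vectors of $\mathbb C^G$, with the inner product antilinear in its first entry. We define the *amplitude* of a stacking by

$$
m(x)=\lim_{n\to\infty}\frac1n\sum_{j=1}^n z_j,\qquad z_j=e^{iqj}\,\mathbf e(x_j). \tag{2}
$$

For a stationary random stacking, the ergodic theorem shows that this limit exists almost surely and equals the corresponding average over negative $j$.

The symmetries of $H$ include the maps $h=(k,g)$ given by $(hx)_j=x_{j+k}+g$. They act on amplitudes through the unitary maps $\mathbf e(g')\mapsto e^{-iqk}\mathbf e(g'+g)$, which we also call $h$. For jointly stationary $x$ and $x'$,

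$$
\frac1n\sum_{N=1}^n e^{iqN}\Pr(x_0=x'_N)\longrightarrow \mathbb E\langle m(x),m(x')\rangle . \tag{3}
$$

Indeed, the left side tends to $\mathbb E\langle z_0,m(x')\rangle$. This equals $\mathbb E\langle z_j,m(x')\rangle$ for every $j$, and we may average over $j$. Taking $x'=x$ shows that a nonzero amplitude gives a Bragg peak at $q$, and that $P_N$ then has no limit.

As we show below, a wall between amplitudes $m$ and $m'$ costs an energy $V(m,m')\ln L$ on the length scale $L$, where

$$
V(m,m')=J\,\mathrm{Re}\big[e^{i\phi}\langle m,m-m'\rangle\big]. \tag{4}
$$

Suppose that $q=2\pi p/r$ in lowest terms. Let $\mathcal P$ be the closure of the set of amplitudes of periodic stackings. It contains every amplitude, since a long stretch of any stacking can be repeated using a filler. A periodic stacking is a closed walk on the pairs $(x_j,\ j\bmod r)$. Splitting the walk into simple cycles shows that $\mathcal P$ is a polytope, the convex hull of the amplitudes of these cycles. We define

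$$
v(m)=\min_{h:\,hm\ne m}V(m,hm),\qquad T_*=\max\Big\{0,\ \sup_{m\in\mathcal P,\ m\neq0}v(m)\Big\}. \tag{5}
$$

For irrational $q/2\pi$ we set $T_*=0$.

**Theorem.**

1. *If $T>T_*$, the equilibrium state is unique and mixing for every short-range part, and $P_N\to1/3$.*
2. *If $0<T<T_*$, then to any short-range part one can add a finite-range term $U$ so that some equilibrium state has a Bragg peak at $q$.*
3. *For $J>0$, we have $T_*>0$ if and only if $q=2\pi p/r$ and $|\phi|<\pi/r$. In that case, with $\Delta=2\sin(\pi/r)\sin(\pi/r-|\phi|)$,*

$$
T_*=\frac{J\Delta}{8}\quad(r=2),\qquad T_*=\frac{J\Delta}{3}\quad(r=3),\qquad \frac{J\Delta}{100}\le T_*\le\frac{J\Delta}{3}\quad(r\ge4). \tag{6}
$$

### A. The free energy of walls

We compare equilibrium with a trial stack containing many walls. The idea is due to Thouless [5], and Simon and Sokal [13] gave early rigorous versions of it.

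Two stacks of $n$ layers can be joined by a filler, and a block of $n$ layers interacts with all other layers with energy $O(\ln n)$. Joining many such blocks therefore gives $\ln Z_n\le n\psi+c\ln n$. By the Gibbs inequality, every random stack $y$ of $n\ge2$ layers, with Shannon entropy $S(y)$, obeys

$$
S(y)-\beta\,\mathbb EH(y)\le n\psi+c\ln n. \tag{7}
$$

We build $y$ from jointly stationary stackings $x^0,\dots,x^\nu$, with amplitudes $m^0,\dots,m^\nu$. There are two cases.

- **(a)** $x^a=h^ax$, where $x$ is drawn from an ergodic equilibrium state, $h=(k,g)$ has $k\ge0$, and $hm(x)\ne m(x)$ almost surely.
- **(b)** The $x^a$ are independent and drawn alternately from two distinct ergodic equilibrium states.

Let $n=(2\nu+1)L$. For $1\le a\le\nu$, choose $t_a$ uniformly among the integers in $((2a-1)L,\,2aL]$, independently of everything else. Set $t_0=0$ and $t_{\nu+1}=n+1$. Put $y_j=x^a_j$ for $t_a<j<t_{a+1}$, with fillers at $t_1,\dots,t_\nu$. The segments have lengths $\ell_a$ between $L$ and $3L$. We let $L\to\infty$ at fixed $\nu$.

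*Energy.* Condition on $t=(t_a)$. Segment $a$ has mean energy $\ell_au_a-\sum_N\min(N,\ell_a)J_NP_N+O(1)$, with $u_a$ and $P_N$ evaluated for $x^a$. By Eq. (3) and summation by parts, this equals

$$
\ell_au_a+J\cos\phi\ \mathbb E\|m^a\|^2\ln L+o(\ln L).
$$

Two adjacent segments are linked by $N-1$ pairs at each distance $N\le L$, and longer pairs contribute $O(1)$. By Eq. (3), their mean interaction is

$$
-J\,\mathrm{Re}\big[e^{i\phi}\,\mathbb E\langle m^{a-1},m^a\rangle\big]\ln L+o(\ln L).
$$

Fillers and non-adjacent segments contribute $O(1)$. Hence

$$
\mathbb EH(y)\le\sum_a u_a\mathbb E\ell_a+\Big[J+\sum_{a=1}^\nu\mathbb EV(m^{a-1},m^a)\Big]\ln L+o(\ln L). \tag{8}
$$

*Entropy.* Write $\mathcal M=(m^0,\dots,m^\nu)$. Then

$$
S(y)\ge S(y|\mathcal M)=S(y|t,\mathcal M)+\nu\ln L-S(t|y,\mathcal M). \tag{9}
$$

Given $t$, the segments reveal distinct layers of the underlying samples, all with positive index. The amplitudes are functions of the layers with negative index. The entropy of a layer given all earlier layers of its sample is $\eta_a$. The chain rule thus gives $S(y|t,\mathcal M)\ge\sum_a\eta_a\mathbb E\ell_a$.

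We next show that the last term of Eq. (9) is $o(\ln L)$, because each wall can be located from $y$ and $\mathcal M$. For wall $a$ in case (a), put

$$
F_j(y)=\mathrm{Re}\,\langle m^a-m^{a-1},\,e^{iqj}\mathbf e(y_j)\rangle .
$$

Its average over $j$ is $-\frac12\|m^a-m^{a-1}\|^2$ on $x^{a-1}$, and $+\frac12\|m^a-m^{a-1}\|^2$ on $x^a$. In case (b), take a finite word whose probabilities in the two states differ. Let $F_j$ be the indicator of that word at $j$, minus the mean of the two probabilities, with a suitable overall sign. In both cases $F_j(x^{a-1})$ and $F_j(x^a)$ are bounded stationary sequences, with negative and positive averages respectively.

Estimate $t_a$ by a point $\hat t$ in its range that minimizes $\sum_{(2a-1)L<j\le\hat t}F_j(y)$. If $\hat t>t_a+D$, some sum of more than $D$ terms $F_j(x^a)$, starting at $t_a+1$, is nonpositive. If $\hat t<t_a-D$, some sum of more than $D$ terms $F_j(x^{a-1})$, ending at $t_a$, exceeds a fixed negative constant. By stationarity, the probability of either event is at most a number $\epsilon_D$ that is independent of $L$ and vanishes as $D\to\infty$. Therefore

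$$
S(t_a|y,\mathcal M)\le\ln2+\ln(2D+1)+\epsilon_D\ln L .
$$

As $D$ is arbitrary, this entropy is $o(\ln L)$.

We insert these estimates in Eq. (7), use $\eta_a-\beta u_a=\psi$, and compare the coefficients of $\ln L$. The result is

$$
\beta\sum_{a=1}^\nu\mathbb EV(m^{a-1},m^a)\ \ge\ \nu-c-\beta J, \tag{10}
$$

where $c$ does not depend on $\nu$.

### B. Disordered Barlow stacking

A translation multiplies $m$ by a phase. So $\|m\|$, $\|hm-m\|$ and $V(m,hm)$ are almost surely constant in an ergodic state. Letting $\nu\to\infty$ in case (a), we find that every ergodic equilibrium state satisfies

$$
hm=m\qquad\text{or}\qquad V(m,hm)\ge T \tag{11}
$$

for each $h=(k,g)$ with $k\ge0$.

For $q=2\pi p/r$, only $k\bmod r$ matters, so $m=0$ or $v(m)\ge T$. For irrational $q/2\pi$, we use $h=(k,0)$, for which

$$
V(m,hm)=J\|m\|^2\,[\cos\phi-\cos(\phi-kq)]. \tag{12}
$$

We can make $kq$ arbitrarily close to a multiple of $2\pi$ without equalling one, so Eq. (11) forces $m=0$. In both situations, all equilibrium states have zero amplitude when $T>T_*$.

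Now suppose that there are two distinct ergodic equilibrium states. In case (b), the left side of Eq. (10) vanishes, which is impossible for large $\nu$. Hence the equilibrium state $\mu$ is unique.

To obtain mixing we pass to two non-interacting stacks, a device due to Ledrappier [14]. By subadditivity of entropy, both marginals of an equilibrium state of the pair equal $\mu$. Case (b) applies to the pair, with the vectors $(\mathbf e(x_j),\mathbf e(x_j'))$ in place of $\mathbf e(x_j)$, and the amplitudes again vanish. So $\mu\times\mu$ is the only equilibrium state of the pair.

Let $\rho$ be any limit point, as $N\to\infty$, of the joint law of $(x_j)_j$ and $(x_{j+N})_j$ under $\mu$. For $N\ge n$, a block of length $n$ in this pair consists of $2n$ distinct layers of $x$, so its entropy is at least $2n\eta$. Thus $\rho$ has entropy at least $2\eta$ and energy $2u$ per layer. It is an equilibrium state of the pair, and so $\rho=\mu\times\mu$. This says that $\mu$ is mixing. By uniqueness, $\mu$ gives equal weight to A, B and C, and hence $P_N\to1/3$. This proves part 1.

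### C. Ordered Barlow stacking

We now show that Eq. (11) is the only obstruction to order. Fix any nonzero $m\in\mathcal P$ with $v=v(m)>T$, and let $\mathcal O$ be its finite orbit under the maps $h$. By unitarity, $V(s,s')\ge v$ for distinct $s,s'\in\mathcal O$.

Take $\epsilon>0$ so small that $5\epsilon$ is less than $\|m\|$ and less than all distances between points of $\mathcal O$. Choose a periodic stacking $w$ with $\|m(w)-m\|\le\epsilon$, whose period $n_0$ is a multiple of $r$. For $s\in\mathcal O$, put $W_s=\{hw:\ hm=s\}$.

An *$s$-pattern* is a stacking that agrees with a member of $W_s$ to the left of some site and with a member of $W_s$ to its right. Patterns thus allow walls that leave the amplitude unchanged, which the tail cannot suppress. Fix an integer $b\ge6n_0/\epsilon$. A *window* of $b$ consecutive layers is *good, with label $s$*, if it coincides with an $s$-pattern on those sites. Otherwise it is *bad*. Splitting a good window into whole periods and remainders gives

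$$
\Big\|\frac1b\sum_{j\in\text{window}}z_j-s\Big\|\le2\epsilon. \tag{13}
$$

The averages over consecutive windows differ by at most $2/b\le\epsilon$. So labels are unique, and consecutive good windows have the same label.

We add an energy $K$ for each bad window. This term is invariant under every $h$, so it has the form of $U$ in Eq. (1). Consider the Boltzmann distribution on stackings that equal $w$ outside $[-n,n]$. We prove the following in the Appendix.

> **Peierls estimate.** If $\epsilon$ is small and $K$ is then taken large, there are infinitely many $n$ for which each window is good with label $m$ with probability at least $1-\epsilon$.

With Eq. (13), this shows that the average of $z_j$ over any interval whose length is a multiple of $b$ has mean distance at most $4\epsilon$ from $\mathcal O$. The bound is unchanged by translations, so it passes to a limiting equilibrium state. Letting the interval grow, we find an ergodic equilibrium state whose amplitude lies within $4\epsilon$ of $\mathcal O$. This amplitude is nonzero, which proves part 2.

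### D. Evaluating the threshold

Let $q=2\pi p/r$, and note that $\Delta=\cos\phi-\cos(2\pi/r-|\phi|)$. Choosing $kq\equiv\pm2\pi/r$ in Eq. (12) gives

$$
v(m)\le J\Delta\|m\|^2. \tag{14}
$$

If $|\phi|\ge\pi/r$, then $\Delta\le0$ and $T_*=0$. We assume from now on that $|\phi|<\pi/r$. The right side of Eq. (14) is then the minimum of Eq. (12) over $k\not\equiv0\pmod r$.

For $r=2$, the amplitude is half the difference of two probability vectors. It is real, its entries sum to zero, and $\|m\|^2\le1/2$, with equality for HCP. Its orbit is a regular hexagon, so $v(m)=\frac12J\|m\|^2\cos\phi$. We obtain $T_*=\frac14J\cos\phi=J\Delta/8$.

For $r\ge3$, the wavevectors $0$, $q$ and $-q$ are distinct. The Fourier component of $\mathbf e(x_j)$ at $0$ is a probability vector, with squared norm at least $1/3$. Bessel's inequality gives $\frac13+2\|m\|^2\le1$, and so $T_*\le J\Delta/3$. For $r=3$, FCC attains this bound: it has $\|m\|^2=1/3$, and every $h$ multiplies its amplitude by a cube root of unity.

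For $r\ge4$, place C on all even layers. On an odd layer $j$, place A if $\cos(qj+\chi)\ge0$ and B otherwise. Average the amplitude of this stacking with that of the stacking in which even and odd exchange roles. This gives a point $m=\lambda\,[\mathbf e(\mathrm A)-\mathbf e(\mathrm B)]$ of $\mathcal P$, with

$$
\mathrm{Re}\,(e^{i\chi}\lambda)=\frac1{4r}\sum_{j=1}^r|\cos(qj+\chi)| .
$$

The right side has mean $1/(2\pi)$ over $\chi$. So $\|m\|^2\ge1/(2\pi^2)>1/20$ for some $\chi$. If $g\ne0$, then $|\langle m,hm\rangle|=\|m\|^2/2$, and

$$
V(m,hm)\ge J\|m\|^2(\cos\phi-\tfrac12)\ge J\|m\|^2/5 .
$$

Since $\Delta\le1$, we get $v(m)\ge J\Delta/100$. This completes part 3.

The threshold has an unusual dependence on $q$. At $\phi=0$, it is of order $J/r^2$ at each rational $q/2\pi$ and zero at each irrational. For $\phi\ne0$, only finitely many wavevectors allow order. The pure sine tail has $|\phi|=\pi/2$, so it allows none, at any $q$ and any positive temperature.

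### E. Biased Barlow stacking

For the two commonest structures, the added interaction can be very simple. Take $q=2\pi/3$, and let $w$ be FCC with all $\sigma_j=+1$. Each $W_s$ then has a single member, and we use these members alone as patterns. In place of the window penalty, charge $K$ for every spin $\sigma_j=-1$. Each bad window contains such a spin, and each spin lies in fewer than $b$ windows. The Appendix therefore applies with $K/b$ in place of $K$.

This term is the bias $\alpha$ of Ref. [1], with $e^{\beta K}=\alpha/(1-\alpha)$. We conclude that a sufficiently strong bias $\alpha<1$ produces long-range FCC order if

$$
T<\frac{J}{\sqrt3}\,\sin\Big(\frac\pi3-|\phi|\Big). \tag{15}
$$

If $T$ exceeds the right side, no bias $0<\alpha<1$ does so.

For $q=\pi$, we use the six HCP stackings as patterns and charge $K$ whenever $\sigma_j=\sigma_{j+1}$. In the same way, a strong antiferromagnetic coupling between neighbouring Hägg spins produces HCP order at every $T<\frac14J\cos\phi$.

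## III. Torquato-Stillinger stackings

A TS stacking [15] has nine lateral positions and six allowed shifts [1]. We write the positions as $G=\mathbb Z_3^2$ and the shifts as $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. These are exactly the vectors whose coordinates have nonzero sum modulo 3. Any two layers can therefore be joined by a filler, namely a position whose coordinate sum differs from both of theirs.

We keep Eqs. (1)–(5), with $\sigma_j$ now taking six values. Sections II A–C and the Appendix use only the finiteness of $G$, the symmetries $h$ and the existence of fillers. So parts 1 and 2 of the theorem hold for TS stackings, with a threshold $T_*^{\rm TS}$ given by Eq. (5), and with $P_N\to1/9$ above it.

Equation (14) still holds, and the two bounds on the amplitude in Sec. II D now give $\|m\|^2\le1/2$. For a lower bound, we use the stackings of Sec. II D, with all shifts along one direction. A lateral shift off that line makes $hm$ orthogonal to $m$. Its cost is $J\|m\|^2\cos\phi$, which is at least $J\|m\|^2\Delta/2$ when $|\phi|<\pi/r$. Thus

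$$
\frac{J\Delta}{100}\le T_*^{\rm TS}\le\frac{J\Delta}{2}\qquad\text{if }q=\frac{2\pi p}{r}\text{ and }|\phi|<\frac\pi r, \tag{16}
$$

and $T_*^{\rm TS}=0$ otherwise.

## IV. Discussion

Our first result extends the absence of order found in Ref. [1] to every interaction of the form (1) at $T>T_*$. The closest precedent for Eq. (11) is the bound $2JM^2\ge T$ on a nonzero magnetization $M$ of the inverse-square Ising ferromagnet. It was proved by Aizenman, Chayes, Chayes and Newman [7] and recently extended to irregular ferromagnetic couplings [9]. Those proofs use the random-cluster representation, which is unavailable for oscillating couplings. Here a wall and its reverse can have different costs, and this asymmetry produces the condition $|\phi|<\pi/r$. Cardy [16] studied discrete inverse-square chains by a renormalization-group analysis of walls. Bruno [17] excluded magnetic order for oscillating couplings between spins with a continuous symmetry.

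Our second result is that the threshold is exact. Every amplitude that satisfies Eq. (11) strictly can be approximated by the amplitude of an equilibrium state, for a suitable finite-range force. Imbrie and Newman [8] proved the corresponding sharpness of the temperature bound for Ising and Potts ferromagnets.

The theorem has limits. The threshold $T_*$ is the supremum of ordering temperatures over all short-range parts, and a particular model may order only at a lower temperature or not at all. We do not treat $T=T_*$, and uniqueness is proved among translation-invariant states. We also give no rate for the convergence of $P_N$ in the presence of the tail.

The layers in our model are rigid, so $J$ grows with their area. The results bear most directly on thin wires and columns, where whole layers can rearrange thermally. They indicate that, within this model, a Friedel tail can sustain a polytype modulated with a long period $r$ only at temperatures of order $J/r^2$ or lower.

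## Appendix: Proof of the Peierls estimate

We use multiscale contours in the manner of Fröhlich and Spencer [6]; see also Ref. [18]. The removal of neutral clusters in stages resembles the decoder of Bravyi and Haah [19]. Constants $c$ may depend on $\beta$, $m$ and the original interaction. Constants $c_\epsilon$ may also depend on $\epsilon$, $w$ and $b$. Neither kind depends on $K$ or on the size of the stack.

### 1. Contours

Call a site a *defect* if the window starting there is bad. Otherwise give the site the label of that window. There are finitely many defects, and distant sites have label $m$. The *hull* of a set is the smallest interval containing it. Choose $\kappa_0$ with

$$
2^{\kappa_0}\ge8b,\qquad \sum_{\kappa\ge\kappa_0}2^{-\epsilon\kappa}\le\epsilon/b .
$$

At stage $\kappa=\kappa_0,\kappa_0+1,\dots$, split the remaining defects into clusters by cutting at every spacing larger than $2^\kappa$. A cluster is *neutral* if the gaps on its two sides have the same label. Remove each neutral cluster whose hull has at most $2^{(1-\epsilon)\kappa}$ sites. The removed clusters are the *contours*.

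The labels of gaps are well defined. By induction on the stage, all sites in a gap between remaining defects share one label, apart from the sites in hulls already removed. In the two infinite gaps this label is $m$. It follows that every defect is eventually removed, and that a site outside all hulls has label $m$.

Fix a contour $\gamma$, removed at stage $\kappa$, whose hull has $R$ sites. Delete all sites within distance $2b$ of $\gamma$. Call the remaining maximal intervals with at least $b$ sites the *pieces*, $I_0<I_1<\dots<I_\nu$. The outer two are infinite, $\nu\le|\gamma|$, and at most $6b|\gamma|$ sites lie outside the pieces. Let $s_a$ be the label of the stage-$\kappa$ gap at the end or ends of $I_a$ facing $\gamma$. Then $s_0=s_\nu$. We put

$$
\mathcal L=\ln R+\sum_{a=1}^{\nu-1}\ln|I_a| .
$$

We need two properties of the pieces.

*Each piece is ordered near $\gamma$.* Hulls removed at a stage $\kappa'<\kappa$ are more than $2^{\kappa'}$ from one another and from $\gamma$. They therefore cover at most a fraction $2^{-\epsilon\kappa'}$ of any interval that starts at a point of $\gamma$. All earlier hulls together cover a fraction at most $\epsilon/b$. The other defects present at stage $\kappa$ are farther than $2^\kappa\ge R+2b$ from $\gamma$.

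In particular, the end windows of each $I_a$ are good with label $s_a$. Let $I$ be an interval of at most $R$ sites at an end of $I_a$. Tile it with windows, leaving fewer than $b$ sites over. At most $(\epsilon/b)(|I|+2b)$ of these windows start in an earlier hull, and Eq. (13) applies to the others. Hence

$$
\Big\|\sum_{j\in I}(z_j-s_a)\Big\|\le4\epsilon|I|+c_\epsilon. \tag{A1}
$$

*Pieces with equal labels are far apart.* Suppose that $s_a=s_{a'}$, with $a<a'$ and $(a,a')\ne(0,\nu)$. Let $\ell=\min(|I_a|,|I_{a'}|)$. We claim that

$$
\mathrm{dist}(I_a,I_{a'})\ge\ell^{1-\epsilon}/c_\epsilon. \tag{A2}
$$

This is trivial if $\ell\le2^{\kappa_0}$. Otherwise choose $\kappa'$ with $2^{\kappa'}<\ell\le2^{\kappa'+1}$. Spacings within $\gamma$ are at most $2^\kappa$, so $\kappa'<\kappa$. The part of $\gamma$ between the two pieces is neutral, and it is more than $2^{\kappa'}$ from every other defect present at stage $\kappa'$. If its hull had at most $2^{(1-\epsilon)\kappa'}$ sites, it would have formed one cluster and been removed at that stage. This proves Eq. (A2).

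### 2. Erasing a contour

Choose $h_a=(k_a,g_a)$ with $0\le k_a<r$ and $h_as_a=s_0$, taking the identity for $a=0,\nu$. Define $x'=h_ax$ on the shifted piece $I_a-k_a$. At least $3b$ sites remain between consecutive shifted pieces, and the end windows of these pieces are good with label $s_0$.

We fill each such space as follows. From either side, continue the pattern of the end window by a single member of $W_{s_0}$, and join the two continuations by a filler at the midpoint. No window meets both a piece and a midpoint. Every window of $x'$ that is not inside a shifted piece is therefore good. Windows inside pieces keep their status, and the windows starting in $\gamma$ lie outside the pieces. So the penalty falls by at least $K|\gamma|$.

### 3. Energy of a contour

Terms of the original interaction that lie within one piece, or link $I_0$ to $I_\nu$, are the same in $x$ and $x'$. Terms involving a site outside the pieces contribute at most $c_\epsilon|\gamma|$. The same bound holds for the remaining short-range terms, because $\sum_n n|J_n'|<\infty$.

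It remains to treat the tail between different pieces. Let $\sum'$ run over $a<a'$ with $(a,a')\neq(0,\nu)$, and put

$$
E_{aa'}=\sum_{j\in I_a}\sum_{l\in I_{a'}}(l-j)^{-2}.
$$

For a finite piece, the sum of $(l-j)^{-2}$ over $j\in I_a$ and all $l$ to its right is $\ln|I_a|+O(1)$. For $I_0$, the sum over all $l$ between $I_0$ and $I_\nu$ is within $c_\epsilon$ of $\ln R$. Sites $l$ outside the pieces account for at most $c_\epsilon|\gamma|$ of these sums. Thus

$$
\Big|{\sum}'E_{aa'}-\mathcal L\Big|\le c_\epsilon|\gamma|, \tag{A3}
$$

and the same holds for the shifted pieces.

The tail energy of a pair $j\in I_a$, $l\in I_{a'}$ is $-J(l-j)^{-2}\,\mathrm{Re}[e^{i\phi}\langle z_j,z_l\rangle]$. We write

$$
\langle z_j,z_l\rangle=\langle s_a,s_{a'}\rangle+\langle z_j-s_a,z_l\rangle+\langle s_a,z_l-s_{a'}\rangle .
$$

In the second term, fix $l$ and sum by parts over $j$, starting from the right end of $I_a$. The weights decrease, so Eq. (A1) bounds the result by

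$$
4\epsilon\sum_{j\in I_a}(l-j)^{-2}+c_\epsilon\,(l-\max I_a)^{-2}.
$$

For $a=0$ we apply this to the last $R$ sites of $I_0$ only. Its other sites contribute at most $2/R$ for each of at most $R$ values of $l$. Summing over $l$ and $a$ gives at most $c\epsilon\mathcal L+c_\epsilon|\gamma|$. The third term is handled symmetrically.

The same estimates hold for $x'$ with all labels equal to $s_0$, because $z'_{j-k_a}=h_az_j$ and $h_a$ is unitary. Subtracting the two energies, we obtain

$$
H(x)-H(x')\ge K|\gamma|+{\sum}'V(s_a,s_{a'})E_{aa'}-c\epsilon\mathcal L-c_\epsilon|\gamma|. \tag{A4}
$$

Here $V\ge v$ for unequal labels and $V=0$ for equal ones. Assign each pair with equal labels to its shorter piece. For a piece of length $\ell$, the sum of $(l-j)^{-2}$ between it and all sites at distance at least $D\ge1$ is at most $4+4\ln(1+\ell/D)$. By Eq. (A2), the pairs assigned to that piece contribute at most $4\epsilon\ln\ell+c_\epsilon$ to $\sum'E_{aa'}$. All pairs with equal labels thus contribute at most $4\epsilon\mathcal L+c_\epsilon|\gamma|$. Equations (A3) and (A4) now give

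$$
\beta[H(x)-H(x')]\ge(\beta K-c_\epsilon)|\gamma|+\theta\mathcal L,\qquad\theta=\beta v-c\epsilon. \tag{A5}
$$

Since $\beta v>1$, we can fix $\epsilon$ so that $\theta>1$.

### 4. Summing over contours

Let $Z^w_n$ be the partition function of stackings that equal $w$ outside $[-n,n]$, with energies measured from that of $w$. The penalty is nonnegative and vanishes on $w$, so $1\le Z_n^w\le e^{cn}$ uniformly in $K$. Hence $Z^w_{n+3b}/Z^w_n\le c_\epsilon$ for infinitely many $n$. We take such an $n$.

The stacking $x'$ equals $w$ outside $[-n-3b,\,n+3b]$. Given $\gamma$ and $x'$, we recover $x$ from the maps $h_a$ and the layers outside the pieces. So $x'$ has at most $e^{c_\epsilon|\gamma|}$ preimages. Let $M=|\gamma|$, and let $d_1,\dots,d_{M-1}$ be the spacings of $\gamma$. A spacing that contains a piece $I_a$ is at most $6|I_a|$, and any other spacing is at most $5b$. Equation (A5) therefore yields

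$$
\Pr(\gamma\text{ is a contour})\le e^{-(\beta K-c_\epsilon)M}\,R^{-\theta}\prod_{j=1}^{M-1}d_j^{-\theta}.
$$

For given spacings, there are $R$ positions of $\gamma$ whose hull covers a given site. The probability that this site lies in some hull is thus at most

$$
\sum_{M\ge1}e^{-(\beta K-c_\epsilon)M}\,\zeta(\theta)^{M-1},
$$

where $\zeta$ is the Riemann zeta function. This is less than $\epsilon$ for large $K$. A site outside all hulls has label $m$, which proves the estimate. ∎
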